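\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\setm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\segment}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{The Distortion of a Knot, from Fenchel's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denne and Sullivan proved that every nontrivial tame knot has distortion
at least~$5\pi/3$. We give a short new proof. The knot is seen only through
a covering of its complement, and the length estimate comes from deleting
the vertices of an inscribed polygon one at a time, with Fenchel's theorem
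supplying the vertex to delete.
\end{abstract}

\maketitle

The distortion~$\delta$ of a space curve is the largest factor by which
distance along the curve exceeds distance in space. Gromov, who introduced
it, asked whether one constant bounds the distortion needed to tie every
knot~\cite[p.~114]{Gromov}; Pardon~\cite{Pardon} showed with torus knots
that none does. At the other end of the scale, a round circle has
$\delta=\pi/2$, and one can ask how much more is needed to tie any knot at
all. Denne and Sullivan first obtained $\delta>3.99$, Bereznyak and
Svetlov~\cite{BS} raised this to~$4.76$, and the final version of Denne and
Sullivan's paper~\cite{DS} shows that every nontrivial tame knot has
$\delta\ge5\pi/3$. We know of no better bound, and of no other proof of
this one.

That proof works with the essential secants of Kuperberg~\cite{Kup}, in the
form developed by Denne, Diao and Sullivan~\cite{DDS}. It takes from the
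latter paper a structure theorem for arcs on the border between essential
and inessential, and a formula for the shortest path around a ball.
An arc spanning a shortest essential secant may nevertheless enter the
relevant ball, and most of the work lies in two case analyses that deal
with this possibility.

Here we keep Denne and Sullivan's overall plan: find a short secant that
detects knotting, and show that its ends are far apart along the knot.
Our Theorem~\ref{thm:length} has the same form as their Theorem~3.2.
But we carry out both steps differently, using nothing from \cite{DS}
or~\cite{DDS}. We take a covering of the knot complement that has a section
near the knot but no global section, and continue this section to balls
centered on the knot, as one would an analytic function. A secant is called
essential when the continuations from its two ends disagree. The obstruction
to further continuation is a short essential secant, and it is immediate
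that a small triangle cannot have exactly one essential side. Fenchel's
theorem then lets us cut any short polygon into small triangles.
Borderline secants and paths around balls never appear. Beyond elementary
covering space theory, the one result we quote without proof is that a
nontrivial knot has noncyclic group.

Several of the ingredients have familiar models.
Proposition~\ref{prop:short} imitates the proof that a power series has a
singular point on its circle of convergence.
Proposition~\ref{prop:polygon} is a discrete relative of the solution to
Gehring's problem, which says that linked curves at distance~$1$ have length
at least~$2\pi$ (see~\cite{ES}). Blatt, Gilsbach, Reiter and
von der Mosel~\cite{BGRM} have also related distortion to the knot group and
its peripheral subgroup; they use flows, under a small bound on local
distortion, to prove that knot types are stable.

\section{Definitions and background}

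A \emph{knot} is a simple closed curve $K\subset\R^3$. For $p,q\in K$, let
$d(p,q)$ be the length of the shorter arc of~$K$ between them.
We write $B_r(x)$ for the open ball of radius~$r$ about~$x$.

\begin{definition}
The \emph{distortion} of~$K$ is
$\delta(K):=\sup_{p\ne q} d(p,q)/|p-q|$.
\end{definition}

A knot of infinite length has infinite distortion. So from now on $K$ is a
nontrivial tame knot of finite length, and $X:=\R^3\setm K$.
Since $K$ has volume zero, every nonempty open set meets~$X$.

The following is the standard consequence of Dehn's lemma~\cite{Papa};
see \cite[\S4B]{Rolfsen}.

\begin{theorem}\label{thm:dehn}
A tame knot whose complement has fundamental group~$\Z$ is trivial. \qed
\end{theorem}

As $H_1(X)=\Z$, it follows that $\pi_1(X)$ is nonabelian.

\begin{definition}
Given a covering $E\to X$ and an open set $U\subset\R^3$, a \emph{section
over~$U$} is a continuous lift $U\setm K\to E$ of the inclusion
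$U\setm K\to X$. Sections \emph{agree on} a set if they are equal at all of
its points outside~$K$.
\end{definition}

For the facts about coverings used below, see \cite[\S1.3]{Hatcher}.

\begin{lemma}\label{lem:cover}
There is a covering $E\to X$ that has a section~$s$ over some open
neighborhood~$N$ of~$K$, but has no section over~$\R^3$.
\end{lemma}

\begin{proof}
Being tame, $K$ has an open tubular neighborhood~$N$, with $N\setm K$
homeomorphic to $S^1\times S^1\times\R$. The image~$H$ of $\pi_1(N\setm K)$
in $\pi_1(X)$ is abelian, hence a proper subgroup. Let $E$ be the connected
covering corresponding to~$H$. The lifting criterion gives~$s$, while a
section over~$\R^3$ would make $\pi_1(E)\to\pi_1(X)$ onto.
\end{proof}

We fix $E$, $N$ and~$s$. Sections obey an identity theorem:

\begin{lemma}\label{lem:unique}
If two sections over a convex open set~$U$ are equal at one point,
they agree on~$U$.
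\end{lemma}

\begin{proof}
By uniqueness of lifts, it suffices to show that $U\setm K$ is connected.
Let $x,y\in U\setm K$. Since $K$ has finite length, the rays from~$x$ or~$y$
through points of~$K$ cover a set of volume zero. Any $z\in U$ outside this
set is joined to both $x$ and~$y$ by segments in $U\setm K$.
\end{proof}

\section{Short essential secants}

Choose $\eps>0$ so that $B_\eps(p)\subset N$ for all $p\in K$. Call a radius
$r\ge\eps$ \emph{admissible} if, for every $p\in K$, the restriction of~$s$
to $B_\eps(p)$ extends to a section over $B_r(p)$. Let $R\ge\eps$ be the
supremum of the admissible radii. By Lemma~\ref{lem:unique}, the extensions
about a given point~$p$ are compatible with one another, so together they
form a section~$s_p$ over $B_R(p)$. There is no section over~$\R^3$, so $R$
is finite. Distortion is scale invariant, and \emph{we rescale so that
$R=1$}.

\begin{definition}
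Let $p,q\in K$ with $|p-q|<2$, allowing $p=q$. The secant $\segment{pq}$ is
\emph{inessential} if $s_p$ and~$s_q$ agree on $B_1(p)\cap B_1(q)$, and
\emph{essential} otherwise.
\end{definition}

We borrow the word from \cite{Kup,DDS} because these secants play the same
role as theirs; no comparison between the definitions is needed.

\begin{lemma}\label{lem:triangle}
Let $p,q,r\in K$.
\begin{enumerate}
\item[(a)] If $|p-q|<\eps$, then $\segment{pq}$ is inessential.
\item[(b)] Suppose the open unit balls about $p$, $q$ and~$r$ have a common
point. If two sides of the triangle $pqr$ are inessential, so is the third.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unique}, a secant is inessential as soon as its two
sections are equal at a single point. In~(a), both agree with~$s$ on
$B_\eps(p)\cap B_\eps(q)$. In~(b), all three sections take the same value at
a point of~$X$ common to the three balls.
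\end{proof}

\begin{proposition}\label{prop:short}
For every $\eta\in(0,1/2)$, there is an essential secant of length less
than $1+\eta$.
\end{proposition}

\begin{proof}
Suppose not, and fix $p\in K$. For each $z\in B_1(p)$ we find a
section~$t_z$ over $B_\eta(z)$ that agrees with~$s_p$ on
$B_\eta(z)\cap B_1(p)$. If $B_\eta(z)$ misses~$K$, it is a simply connected
subset of~$X$, and we take the section with $t_z(z)=s_p(z)$;
Lemma~\ref{lem:unique} gives the agreement. If instead $B_\eta(z)$ contains a
point $q\in K$, then $B_\eta(z)\subset B_1(q)$ and $|p-q|<1+\eta$. So
$\segment{pq}$ is inessential, and we take the restriction of~$s_q$.

Whenever $B_\eta(z)$ and $B_\eta(z')$ overlap, their intersection contains
the midpoint of $z$ and~$z'$, which lies in $B_1(p)$. Near this midpoint
$t_z$ and~$t_{z'}$ both agree with~$s_p$, so by Lemma~\ref{lem:unique} they
agree on the whole intersection. Hence the~$t_z$ fit together to extend~$s_p$
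over $B_{1+\eta}(p)$. Since $p$ was arbitrary, $1+\eta$ is admissible,
contradicting $R=1$.
\end{proof}

\section{Distortion bounds}

Give a segment $\segment{pq}$ of length less than~$2$ the \emph{weight}
$$\phi(p,q):=2\arcsin\frac{|p-q|}{2}.$$
This is the length of the shorter arc that such a chord cuts from a unit
circle. The weight of a polygon is the sum of the weights of its edges.
At a vertex~$q$ with neighbors $p,r\ne q$, the \emph{turning angle} is
$\theta:=\pi-\angle pqr\in[0,\pi]$.

Fenchel's theorem~\cite{Fenchel} says that the turning angles of a closed
polygon with nonzero edges add up to at least~$2\pi$. We recall Milnor's
proof~\cite{Milnor}: the height function in a uniformly random direction has
a local extremum at a given vertex with probability~$\theta/\pi$, and it
almost surely has at least two such vertices, the highest and the lowest.

Our only computation shows that a vertex can be cut off if the polygon turns
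there more sharply than it would when inscribed in a unit circle.

\begin{lemma}\label{lem:ear}
Suppose $|p-q|=2\sin\alpha$ and $|q-r|=2\sin\beta$ with
$\alpha,\beta\in(0,\pi/2)$, and suppose the turning angle at~$q$ is
$\theta>\alpha+\beta$. Then the open unit balls about $p$, $q$ and~$r$ have a
common point, and $\phi(p,r)\le\phi(p,q)+\phi(q,r)$.
\end{lemma}

\begin{proof}
If $|z-q|=1$, then $|z-p|^2=1+4\sin\alpha\,(\sin\alpha-\cos\angle zqp)$.
Thus $B_1(p)$ meets the unit sphere about~$q$ in an open cap of angular
radius $\pi/2-\alpha$. Likewise $B_1(r)$ meets it in a cap of radius
$\pi/2-\beta$. The angle between the centers of the caps is $\pi-\theta$,
which is less than the sum of their radii, so they overlap. The open set
$B_1(p)\cap B_1(r)$ therefore meets the boundary of $B_1(q)$, and hence
$B_1(q)$ itself.

By the law of cosines,
\begin{align*}
\tfrac14|p-r|^2
 &=\sin^2\alpha+\sin^2\beta+2\sin\alpha\sin\beta\cos\theta\\
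 &\le\sin^2\alpha+\sin^2\beta+2\sin\alpha\sin\beta\cos(\alpha+\beta)
 =\sin^2(\alpha+\beta).
\end{align*}
So $\phi(p,r)\le2\arcsin\sin(\alpha+\beta)\le2\alpha+2\beta
=\phi(p,q)+\phi(q,r)$.
\end{proof}

In the next statement a closed polygon is any finite cyclic sequence of
points, with repetitions allowed.

\begin{proposition}\label{prop:polygon}
Suppose a closed polygon has its vertices on~$K$ and its edges of length less
than~$2$. If exactly one edge is essential, the polygon has weight at
least~$2\pi$.
\end{proposition}

\begin{proof}
Take a counterexample with as few vertices as possible. It has at least
three, since the only edge of a $1$-gon is inessential and the two edges of
a $2$-gon are the same secant. No edge has length zero, since such an edge
is inessential and could be dropped.

Assign to each vertex half the weight of each of its two edges. These numbers
add up to less than~$2\pi$, while the turning angles add up to at
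least~$2\pi$. So at some vertex~$q$, with neighbors $p$ and~$r$, we have
$\theta>\frac12\phi(p,q)+\frac12\phi(q,r)$, and Lemma~\ref{lem:ear} applies.
Replace the edges $\segment{pq}$ and $\segment{qr}$ by $\segment{pr}$.
The new edge has length less than~$2$, and the total weight does not
increase. By Lemma~\ref{lem:triangle}(b), the new edge is inessential if both
old edges were, and essential if just one of them was essential. We have
produced a counterexample with fewer vertices, a contradiction.
\end{proof}

\begin{theorem}\label{thm:length}
If $\segment{ab}$ is an essential secant, then
$$d(a,b)\ge2\pi-2\arcsin\frac{|a-b|}{2}.$$
\end{theorem}

\begin{proof}
Put $\ell:=d(a,b)$, and divide the shorter arc between $a$ and~$b$ into $n$
pieces of equal length $\ell/n<\eps$. Their chords are inessential by
Lemma~\ref{lem:triangle}(a), and form a closed polygon together
with~$\segment{ab}$. Proposition~\ref{prop:polygon} gives
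$$2n\arcsin\frac{\ell}{2n}+\phi(a,b)\ge2\pi.$$
As $n\to\infty$, the first term tends to~$\ell$.
\end{proof}

\begin{corollary}[Denne and Sullivan]
Every nontrivial tame knot~$K$ satisfies $\delta(K)\ge5\pi/3$.
\end{corollary}

\begin{proof}
As explained above, we may assume that $K$ has finite length and that $R=1$.
For $\eta\in(0,1/2)$, Proposition~\ref{prop:short} provides an essential
secant $\segment{ab}$ with $0<|a-b|<1+\eta$. By Theorem~\ref{thm:length},
$$\delta(K)\ge\frac{d(a,b)}{|a-b|}
  \ge\frac{2\pi-2\arcsin\frac{1+\eta}{2}}{1+\eta}.$$
Letting $\eta\to0$ gives $\delta(K)\ge2\pi-\pi/3=5\pi/3$.
\end{proof}

\begin{remark}
Tameness and nontriviality served only to prove Lemma~\ref{lem:cover}.
The bound therefore also holds for any wild knot having an open
neighborhood~$N$ such that $N\setm K$ is connected and
$\pi_1(N\setm K)\to\pi_1(\R^3\setm K)$ is not onto.
\end{remark}

\end{document}
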